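\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\CC{{\mathbb C}}
\newcommand\DD{{\mathbb D}}
\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cN{{\mathcal N}}
\newcommand\re{\mathop{\rm Re}\nolimits}
\newcommand\im{\mathop{\rm Im}\nolimits}
\renewcommand\phi{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Spectra and growth bounds of semigroups of weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the shape of the spectrum of the generator $Af=Gf'+gf$ of every $C_0$-semigroup of weighted composition operators with hyperbolic semiflow, on Hardy and weighted Bergman spaces. No boundary regularity is assumed. The spectrum consists of at most one half-plane and at most one vertical strip, and we give a formula for the strip. We then settle the spectral mapping problem raised by Gao and Zhou. For groups, the generator may have as its spectrum any closed vertical strip allowed by the spectral inclusion theorem, so its spectrum does not decide stability. For parabolic semiflows that extend to complex times, it may even be empty while the semigroup grows exponentially.
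\end{abstract}

\section{Introduction}

The study of semigroups of weighted composition operators goes back to Siskakis \cite{sis86} and K\"onig \cite{koenig}, following the work of Berkson and Porta \cite{BP} on the unweighted case.

Such a semigroup is built from an analytic function $g$ on the unit disc $\DD$ and a semiflow, that is, a jointly continuous family $(\phi_t)_{t\ge0}$ of analytic self-maps of $\DD$ with $\phi_0(z)=z$ and $\phi_{s+t}=\phi_s\circ\phi_t$. One sets
\begin{equation}\label{eq:T}
T_tf=u_t\cdot(f\circ\phi_t),\qquad u_t=\exp\int_0^t g\circ\phi_s\,ds .
\end{equation}
When this is a $C_0$-semigroup, its generator is $Af=Gf'+gf$, where $G=\partial_t\phi_t|_{t=0}$.

Every $C_0$-semigroup satisfies $e^{t\sigma(A)}\subset\sigma(T_t)$. The \emph{spectral mapping theorem} is said to hold if the two sets agree outside $0$, and its \emph{weak} form holds if they do so after taking closures. Either form implies that $\sigma(A)$ determines the exponential growth rate of $\|T_t\|$. Both can fail for general semigroups \cite{HP,zab}.

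For hyperbolic semiflows, $\sigma(A)$ has been computed by Abad\'ias, Gal\'e, Miana and Oliva-Maza \cite{AGMO} for groups whose weights have limits at the fixed points. Gao and Zhou \cite{GZ} have computed it on Bergman spaces when $\phi_t$ is analytic and $u_t$ is continuous at certain boundary points. They also show that in general the spectrum cannot be read off at the fixed points. They leave open both the general case and the validity of the spectral mapping theorem, the latter even under their own hypotheses.

Section \ref{sec:2} treats an arbitrary hyperbolic semiflow and an arbitrary weight. We prove that $\sigma(A)$ is the union of at most one half-plane and at most one strip (Theorem \ref{thm:shape}). The edges of the strip are the growth exponents of one explicit function of a real variable. We do not obtain a closed formula for the edge of the half-plane.

In Section \ref{sec:3} we compare $\sigma(A)$ with $\sigma(T_t)$. We decide exactly when the spectral mapping theorem holds in the setting of \cite{GZ}, compute both spectra for all hyperbolic groups, and find all the pairs of spectra that such groups can have (Theorem \ref{thm:all}). For instance, on $H^2$ the operator
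\[
Af=\tfrac12(1-z^2)f'-\tfrac{2i}{\pi}\log(1-z)\,f
\]
has the line $\re\lambda=-1/2$ as its spectrum, although $\|T_t\|$ grows like $e^{3t/2}$.

Section \ref{sec:4} deals with parabolic semiflows that extend to complex times. Each of them carries a weight for which $\sigma(A)$ is empty and the growth rate is any given real number.

\section{Generators of hyperbolic semigroups}\label{sec:2}

\begin{defn}
Let $1\le p<\infty$. Throughout, $X$ is the Hardy space $H^p$ or the Bergman space $A^p_\alpha$ with $\alpha>-1$.

For $H^p$, let $m$ be normalized arc length on $\TT$, let $\cN$ be the Smirnov class, and put $\beta=1/p$.

For $A^p_\alpha$, let $m$ be area measure on $\DD$ with density $(1-|z|^2)^\alpha$, let $\cN$ consist of all analytic functions on $\DD$, and put $\beta=(2+\alpha)/p$.
\end{defn}

We write $\|\cdot\|$ for the norm of $L^p(m)$. In both cases $\cN$ is an algebra containing $H^\infty$, and
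\[
X=\{f\in\cN:\|f\|<\infty\};
\]
for $H^p$ this is \cite[Thm.~2.11]{duren}. The letter $C$ denotes constants that may depend on the semigroup and on the spectral parameters, and $\asymp$ means equality up to such constants.

\subsection{Basic facts}

Every $C_0$-semigroup of weighted composition operators over a semiflow has the form \eqref{eq:T}; see \cite{koenig} and \cite[Sec.~4]{GZ}. Its growth bound is
\[
\omega_+=\lim_{t\to\infty}t^{-1}\log\|T_t\|\in[-\infty,\infty).
\]
The spectral radius of $T_t$ is $e^{t\omega_+}$ for $t>0$, and $\re\lambda\le\omega_+$ on $\sigma(A)$; see \cite{EN}.

All our semiflows will be without fixed points in $\DD$. Such a semiflow has a Koenigs function, namely a univalent function $h$ with
\[
h(0)=0,\qquad h\circ\phi_t=h+t,\qquad Gh'=1 .
\]
The semiflow is \emph{hyperbolic} if $\im h$ is bounded, and \emph{parabolic} otherwise \cite[Chap.~9]{BCD}. Put
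\[
v(z)=\exp\int_0^z \frac{g(\zeta)}{G(\zeta)}\,d\zeta,\qquad \eta=\frac1v,\qquad Lf=Gf'+gf ,
\]
where $L$ acts on all analytic functions on $\DD$. Then $u_t=(v\circ\phi_t)/v$, the kernel of $L$ is $\CC\eta$, and for entire $\psi$ we have
\begin{equation}\label{eq:leibniz}
L\bigl(\psi(h)f\bigr)=\psi(h)Lf+\psi'(h)f .
\end{equation}

The following facts are standard, and we include the short proofs.

\begin{lem}\label{lem:basic}
(i) If $\re g$ is bounded above, then \eqref{eq:T} defines a $C_0$-semigroup on $X$.

(ii) Whenever \eqref{eq:T} defines a $C_0$-semigroup on $X$, its generator $A$ is the restriction of $L$ to $\{f\in X:Lf\in X\}$.
\end{lem}

\begin{proof}
(i) The unweighted semigroup is strongly continuous on $X$ \cite{BP,sis87}. If $\re g\le M$, then $|u_t|\le e^{Mt}$, so
\[
\|u_t-1\|_{H^2}^2\le e^{2Mt}-2\re u_t(0)+1\to0\qquad(t\to0).
\]
Hence $u_t\to1$ boundedly and in $m$-measure. It follows that $T_tf-f=u_t(f\circ\phi_t-f)+(u_t-1)f$ tends to $0$ in $X$.

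(ii) Pointwise differentiation shows that $A$ is a restriction of $L$. Take a real $\lambda>\omega_+$, so that $\lambda-A$ is surjective. The solutions of $Lf=\lambda f$ are the multiples of $e^{\lambda h}\eta$, and $T_t$ multiplies them by $e^{\lambda t}$. Thus $\lambda-L$ is injective on $X$, and the two domains coincide.
\end{proof}

For the rest of this section, $(T_t)$ is a $C_0$-semigroup on $X$ with hyperbolic semiflow, and $x=\re h$. Since $\im h$ is bounded, $h\in H^2$. Therefore $x$ is finite $m$-almost everywhere and $e^{\lambda h}\in\cN$ for every $\lambda\in\CC$. For real $\lambda$ define
\[
\|f\|_\lambda=\|e^{\lambda x}f\|,\qquad X_\lambda=e^{-\lambda h}X=\{f\in\cN:\|f\|_\lambda<\infty\}.
\]
This is a Banach space in which convergence implies locally uniform convergence.

\begin{lem}\label{lem:scale}
Let $\Sigma=\sigma(A)\cap\RR$. Then $\sigma(A)=\Sigma+i\RR$. A real number $\lambda$ lies outside $\Sigma$ if and only if for each $f\in X_\lambda$ there is exactly one $F\in X_\lambda$ with $LF=f$. In that case $F=J_\lambda f$, where
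\[
J_\lambda f=-e^{-\lambda h}(\lambda-A)^{-1}(e^{\lambda h}f)
\]
defines a bounded operator on $X_\lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:leibniz}, $(L-\lambda)(e^{\lambda h}F)=e^{\lambda h}LF$ for every $\lambda\in\CC$. For $\xi\in\RR$ the function $e^{i\xi h}$ is invertible in $H^\infty$, so Lemma \ref{lem:basic} shows that $A$ is similar to $A+i\xi$. Taking $\lambda$ real gives the remaining assertions.
\end{proof}

We call a positive function $Q$ on $\RR$ \emph{almost increasing} if $Q(s)\le CQ(s')$ whenever $s\le s'$, and we define \emph{almost decreasing} similarly.

\begin{defn}\label{def:N}
For $s\in\RR$ let
\[
N(s)=\bigl\|e^{-(h-s)^2}/v\bigr\|_X ,
\]
with $N(s)=\infty$ if this function is not in $X$. When $N$ is finite, its \emph{Bohl exponents} $b\le c$ are
\begin{align*}
b&=\sup\{\lambda\in\RR: e^{\lambda s}N(s)\text{ is almost decreasing in }s\},\\
c&=\inf\{\lambda\in\RR: e^{\lambda s}N(s)\text{ is almost increasing in }s\}.
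\end{align*}
\end{defn}

If $\eta\in\cN$, then $N(s)\asymp\|e^{-(x-s)^2}\eta\|$, because $\im h$ is bounded.

\subsection{Comparison of two inverses}

Fix real numbers $\lambda_1<\lambda_2$ outside $\Sigma$, and write $J_i=J_{\lambda_i}$. Since the kernel of $L$ is $\CC\eta$, there is a linear functional $\ell$ such that
\begin{equation}\label{eq:ell}
J_1f-J_2f=\ell(f)\,\eta\qquad(f\in X_{\lambda_1}\cap X_{\lambda_2}).
\end{equation}
We say that the pair $(\lambda_1,\lambda_2)$ is \emph{coherent} if $\ell=0$.

Inverses that differ by a rank-one operator are familiar from interpolation theory. The function $K$ below plays the part of the $K$-functional in the work of Ivanov and Kalton \cite{IK} and of Asekritova and Kruglyak \cite{AK}, although we need none of their results.

We use the analytic cut-off functions
\[
\Theta_s=\sqrt{2/\pi}\int_{-\infty}^s e^{-2(h-\tau)^2}\,d\tau,\qquad \Gamma_s=\sqrt{2/\pi}\,e^{-2(h-s)^2}\qquad(s\in\RR).
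\]
They are bounded uniformly in $s$, and
\begin{equation}\label{eq:cutoff}
|\Theta_s|\le Ce^{-2(x-s)^2}\ \text{ if }x\ge s,\qquad |1-\Theta_s|\le Ce^{-2(x-s)^2}\ \text{ if }x\le s .
\end{equation}
By \eqref{eq:leibniz}, $L(\Theta_s\eta)=-\Gamma_s\eta$. Finally, put
\[
\kappa_s=\min\bigl\{e^{\lambda_1(x-s)},e^{\lambda_2(x-s)}\bigr\}.
\]
The minimum is the second term where $x\le s$, and the first where $x\ge s$.

\begin{lem}\label{lem:incoherent}
The pair $(\lambda_1,\lambda_2)$ fails to be coherent if and only if $\eta\in\cN$ and $\|\kappa_0\eta\|<\infty$. In that case $N$ is finite, $\lambda_1<b\le c<\lambda_2$, and
\begin{equation}\label{eq:ellbound}
|\ell(f)|\,N(s)\le C\bigl(e^{-\lambda_1s}\|f\|_{\lambda_1}+e^{-\lambda_2s}\|f\|_{\lambda_2}\bigr)
\end{equation}
for all $s\in\RR$ and $f\in X_{\lambda_1}\cap X_{\lambda_2}$.
\end{lem}

\begin{proof}
Suppose that $\ell\ne0$. Then $\eta\in\cN$ by \eqref{eq:ell}. Write $K(s)=\|\kappa_s\eta\|$. Multiplying \eqref{eq:ell} by $\kappa_s$ and using the boundedness of $J_1$ and $J_2$, we get
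\begin{equation}\label{eq:K}
|\ell(f)|\,K(s)\le C\bigl(e^{-\lambda_1s}\|f\|_{\lambda_1}+e^{-\lambda_2s}\|f\|_{\lambda_2}\bigr).
\end{equation}
In particular $K(0)<\infty$.

Conversely, suppose that $\eta\in\cN$ and $K(0)<\infty$. Then $K$ is finite everywhere, and \eqref{eq:cutoff} gives
\[
\Theta_s\eta\in X_{\lambda_2},\qquad(\Theta_s-1)\eta\in X_{\lambda_1},\qquad\Gamma_s\eta\in X_{\lambda_1}\cap X_{\lambda_2}.
\]
The operator $L$ sends each of the first two functions to $-\Gamma_s\eta$. Hence $\ell(\Gamma_s\eta)=1$, and the pair is not coherent.

Now take $f=\Gamma_s\eta$ in \eqref{eq:K}. Since $e^{\lambda_i(x-s)}|\Gamma_s|\le Ce^{-(x-s)^2}\le C\kappa_s$, we obtain
\begin{equation}\label{eq:NK}
N(s)\asymp K(s)\qquad(s\in\RR).
\end{equation}
This proves that $N$ is finite and that \eqref{eq:ellbound} holds. It also shows that $N(s)\asymp N(s')$ for $|s-s'|\le1$, since $K$ has this property.

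It remains to locate $b$ and $c$. For $k\in\ZZ$ we have
\[
\sum_{j\le k}e^{p\lambda_2(j-k)}e^{-p(x-j)^2}\le C\kappa_k^p .
\]
Indeed, where $x\le k$ we may sum over all $j\in\ZZ$ and get at most $Ce^{p\lambda_2(x-k)}$. Where $x\ge k$ we use $(x-j)^2\ge(x-k)^2+(k-j)^2$ and get at most $Ce^{-p(x-k)^2}$.

Put $a_j=(e^{\lambda_2j}N(j))^p$ and $S_k=\sum_{j\le k}a_j$. Integrating the last inequality against $|\eta|^p\,dm$ and using \eqref{eq:NK}, we find that $S_k\le Ca_k$. So $S_{k-1}=S_k-a_k\le qS_k$ for some fixed $q\in(0,1)$, and
\[
a_j\le S_j\le Cq^{k-j}a_k\qquad(j\le k).
\]
Thus $c\le\lambda_2+p^{-1}\log q<\lambda_2$. The same argument, with $\lambda_1$ and sums over $j\ge k$, gives $b>\lambda_1$.
\end{proof}

\begin{prop}\label{prop:between}
If $(\lambda_1,\lambda_2)$ is coherent, then $\Sigma\cap[\lambda_1,\lambda_2]$ is empty. Otherwise $\Sigma\cap[\lambda_1,\lambda_2]=[b,c]$.
\end{prop}

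\begin{proof}
Fix $\lambda\in(\lambda_1,\lambda_2)$ and $f\in X_\lambda$. For $n\in\ZZ$ let
\[
f_n=(\Theta_{n+1}-\Theta_n)f,\qquad \epsilon_n=\|e^{-(x-n)^2}f\|_\lambda .
\]
Then $\sum f_n=f$ locally uniformly and $\sum\epsilon_n^p\le C\|f\|_\lambda^p$. Since $|\Theta_{n+1}-\Theta_n|\le Ce^{-3(x-n)^2/2}$, we also have
\begin{equation}\label{eq:fn}
\|f_n\|_{\lambda_i}\le Ce^{(\lambda_i-\lambda)n}\epsilon_n\qquad(i=1,2).
\end{equation}
Let $\chi_k$ be the indicator function of the set where $k\le x<k+1$. Then
\begin{equation}\label{eq:offdiag}
\|\chi_kJ_if_n\|_\lambda\le Ce^{(\lambda-\lambda_i)k}\|J_if_n\|_{\lambda_i}\le Ce^{(\lambda-\lambda_i)(k-n)}\epsilon_n .
\end{equation}
This bound decays exponentially in $|k-n|$ when $i=2$ and $k\ge n$, and when $i=1$ and $k\le n$.

Suppose that for one value of $i$ and some $\delta>0$ we have the two-sided bound
\begin{equation}\label{eq:twosided}
\|\chi_kJ_if_n\|_\lambda\le Ce^{-\delta|k-n|}\epsilon_n\qquad(k,n\in\ZZ).
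\end{equation}
By Young's inequality, $\|\sum_{n\in Z}J_if_n\|_\lambda^p\le C\sum_{n\in Z}\epsilon_n^p$ for every finite set $Z\subset\ZZ$. Hence $F=\sum J_if_n$ converges in $X_\lambda$, and so locally uniformly, and $LF=f$. By Lemma \ref{lem:scale}, to prove that $\lambda\notin\Sigma$ it is therefore enough to verify \eqref{eq:twosided} and to check that $\eta\notin X_\lambda$.

If the pair is coherent, then $J_1f_n=J_2f_n$, and \eqref{eq:twosided} follows from \eqref{eq:offdiag}. Also $\eta\notin X_\lambda$ by Lemma \ref{lem:incoherent}, because $\kappa_0\le e^{\lambda x}$. This proves the first assertion.

Now suppose that the pair is not coherent. From \eqref{eq:ellbound} with $s=n$ and \eqref{eq:fn} we get $|\ell(f_n)|\le Ce^{-\lambda n}\epsilon_n/N(n)$. Consequently
\begin{equation}\label{eq:rankone}
\|\chi_k\ell(f_n)\eta\|_\lambda\le C\,\frac{e^{\lambda k}N(k)}{e^{\lambda n}N(n)}\,\epsilon_n .
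\end{equation}
If $\lambda>c$, the quotient here decays exponentially in $n-k$ for $k\le n$. Since $J_2f_n=J_1f_n-\ell(f_n)\eta$, the estimates \eqref{eq:offdiag} and \eqref{eq:rankone} give \eqref{eq:twosided} with $i=2$. If $\lambda<b$, the quotient decays exponentially for $k\ge n$, and we obtain \eqref{eq:twosided} with $i=1$. In both cases $e^{\lambda s}N(s)$ is unbounded, whereas $e^{\lambda s}N(s)\le C\|\eta\|_\lambda$. So $\eta\notin X_\lambda$, and $\lambda\notin\Sigma$.

Finally, let $\lambda\in[b,c]$ and suppose that $\lambda\notin\Sigma$. On $X_{\lambda_1}\cap X_{\lambda_2}$, which is contained in $X_\lambda$, we have
\[
J_1-J_2=(J_1-J_\lambda)+(J_\lambda-J_2).
\]
So one of the pairs $(\lambda_1,\lambda)$ and $(\lambda,\lambda_2)$ is not coherent. The numbers $b$ and $c$ do not depend on the pair, so Lemma \ref{lem:incoherent} gives $c<\lambda$ or $\lambda<b$. This is a contradiction.
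\end{proof}

\subsection{The shape of the spectrum}

The next theorem may be viewed as a holomorphic counterpart of the Sacker--Sell theorem \cite{SS} for a scalar equation.

\begin{thm}\label{thm:shape}
Let $A$ generate a $C_0$-semigroup of weighted composition operators on $X$ with hyperbolic semiflow. Then one of the following holds.
\begin{enumerate}
\item The set $\sigma(A)$ is empty or is a half-plane $\{\re\lambda\le a\}$.
\item The function $N$ is finite, its Bohl exponents $b\le c$ are real, and for some $a\in[-\infty,b)$,
\[
\sigma(A)=\{\re\lambda\le a\}\cup\{b\le\re\lambda\le c\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The open set $U=\RR\setminus\Sigma$ contains $(\omega_+,\infty)$. Let $a=\inf U$. If $U$ is an interval, we are in the first case.

Otherwise, every $\lambda_1\in U$ sufficiently close to $a$ has a point of $\Sigma$ to its right. Apply Proposition \ref{prop:between} to $\lambda_1$ and a real number $\lambda_2>\max\{\lambda_1,\omega_+\}$. It gives $\Sigma\cap[\lambda_1,\infty)=[b,c]$. Now let $\lambda_1\to a$ in $U$.
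\end{proof}

\begin{rem}
Half-planes, strips and disjoint unions of the two all occur, already for $g=0$; see \cite[Sec.~3]{GZ}.
\end{rem}

\section{The spectral mapping theorem}\label{sec:3}

In this section the semiflow is again hyperbolic. If $T_t$ is invertible for some $t>0$, then the semigroup extends to a $C_0$-group \cite{EN}, and the maps $\phi_t$ are automorphisms of $\DD$ \cite{bourdon}. In that case we put
\[
\omega_-=-\lim_{t\to\infty}t^{-1}\log\|T_{-t}\| .
\]
In all other cases we put $\omega_-=-\infty$.

\subsection{Spectra of the individual operators}

The use of the multipliers $e^{i\xi h}$ to obtain circular symmetry is due to Cowen \cite{cowen}. They also serve in the recent study \cite{spectra} of unweighted composition operators on Hardy spaces. The same multipliers give the following result in the weighted case.

\begin{prop}\label{prop:disc}
For $t>0$ we have $\sigma(T_t)=\{z\in\CC: e^{t\omega_-}\le|z|\le e^{t\omega_+}\}$.
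\end{prop}

\begin{proof}
For $\xi\in\RR$ let $M_\xi$ be multiplication by $e^{i\xi h}$. Then $M_\xi^{-1}T_tM_\xi=e^{i\xi t}T_t$, so $\sigma(T_t)$ is invariant under rotations. By the spectral radius formula, it suffices to show that no circle centred at $0$ separates $\sigma(T_t)$.

Suppose that the circle $|z|=r$ misses $\sigma(T_t)$, and let $P$ be the Riesz projection for its interior. The operator $e^{i\xi t}T_t$ has the same Riesz projection, so $P$ commutes with every $M_\xi$.

Let $f\in X$ vanish at a point $z_0\in\DD$, and put $w_0=h(z_0)$. As $h$ is univalent, $F=f/(h-w_0)$ belongs to $X$. The functions
\[
q_\xi=\frac{e^{i\xi(h-w_0)}-1}{i\xi}\qquad(0<\xi\le1)
\]
vanish at $z_0$ and satisfy $|q_\xi|\le C|h-w_0|$. By dominated convergence, $q_\xi F\to f$ in $X$ as $\xi\to0$. Hence $Pf=\lim q_\xi PF$ vanishes at $z_0$.

Applying this to $f-f(z_0)$, for arbitrary $f\in X$ and $z_0\in\DD$, we see that $P$ is multiplication by the analytic function $P1$. This function equals its own square, so $P=0$ or $P=I$.
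\end{proof}

\begin{cor}\label{cor:smt}
The spectral mapping theorem and its weak form are equivalent, and they hold if and only if $\Sigma=\RR\cap[\omega_-,\omega_+]$. In particular, they fail in the second case of Theorem \ref{thm:shape} unless the semigroup extends to a group.
\end{cor}

\begin{proof}
By Lemma \ref{lem:scale}, $e^{t\sigma(A)}=\{z\ne0:\log|z|\in t\Sigma\}$, which is closed in $\CC\setminus\{0\}$. Compare this set with the one in Proposition \ref{prop:disc}.
\end{proof}

We now recall the setting of Gao and Zhou. A point $\zeta\in\TT$ is a \emph{self-contact point} if, for some $t>0$, every neighbourhood $V$ of $\zeta$ meets $\phi_t(V\cap\DD)$. Suppose that $X=A^p_0$, and that $\phi_t$ is analytic and $u_t$ is continuous at each self-contact point. These points are then finitely many fixed points $\zeta_0,\dots,\zeta_n$, with $\zeta_0$ the Denjoy--Wolff point. Define $\gamma_j\in[-\infty,\infty)$ by
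\[
e^{\gamma_jt}=|u_t(\zeta_j)|\,\phi_t'(\zeta_j)^{-2/p},
\]
put $\gamma_j=-\infty$ for $j>n$, and arrange that $\gamma_1\ge\gamma_2\ge\cdots$.

\begin{thm}[{\cite[Thms.~3.1 and 5.1]{GZ}}]\label{thm:GZ}
Under these hypotheses, $\Sigma$ consists of the real numbers that are at most $\gamma_2$, together with those in the closed interval between $\gamma_0$ and $\gamma_1$. Moreover $\omega_+=\max\{\gamma_0,\gamma_1\}$.
\end{thm}

\begin{cor}\label{cor:GZ}
Under the same hypotheses, the spectral mapping theorem and its weak form fail if and only if $\gamma_2<\min\{\gamma_0,\gamma_1\}$ and the semigroup does not extend to a group.
\end{cor}

\begin{proof}
If the semigroup does not extend to a group, combine Theorem \ref{thm:GZ} with Corollary \ref{cor:smt}. If it does, then $n=1$, and Theorem \ref{thm:GZ} applied to $(T_{-t})_{t\ge0}$ gives $\omega_-=\min\{\gamma_0,\gamma_1\}$. Hence $\Sigma=[\omega_-,\omega_+]$.
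\end{proof}

\subsection{Hyperbolic groups}

For groups, both spectra can be written down without any further hypothesis.

\begin{thm}\label{thm:group}
Let $(T_t)_{t\in\RR}$ be a $C_0$-group of weighted composition operators on $X$ with hyperbolic flow. Then $N$ is finite and
\[
\sigma(A)=\{b\le\re\lambda\le c\}.
\]
The radii of the annulus $\sigma(T_t)$ are determined by the formula
\begin{equation}\label{eq:norm}
\|T_t\|=\sup_{z\in\DD}|u_t(z)|\,|\phi_t'(z)|^{-\beta}\qquad(t\in\RR).
\end{equation}
\end{thm}

\begin{proof}
The map $f\mapsto(\phi_t')^\beta\,(f\circ\phi_t)$ is a surjective isometry of $X$, and the norm of a multiplier of $X$ is its supremum norm. This gives \eqref{eq:norm}.

Take $\lambda_1<\omega_-$ and $\lambda_2>\omega_+$, so that $\Sigma\subset(\lambda_1,\lambda_2)$. The Laplace representations of the two resolvents show that, pointwise,
\[
J_1f=\int_{-\infty}^0u_t\cdot(f\circ\phi_t)\,dt,\qquad J_2f=-\int_0^\infty u_t\cdot(f\circ\phi_t)\,dt .
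\]
For $\xi\in\RR$ the function $f=e^{i\xi h-h^2}$ lies in every $X_\lambda$. Since $h(\phi_t(0))=t$ and $\eta(0)=1$, we obtain
\[
\ell(f)=\int_{-\infty}^\infty u_t(0)\,e^{-t^2}e^{i\xi t}\,dt .
\]
This is the Fourier transform of a nonzero integrable function, so it is nonzero for some $\xi$. Thus the pair $(\lambda_1,\lambda_2)$ is not coherent, and Proposition \ref{prop:between} applies.
\end{proof}

After a conjugation and a linear change of time, every hyperbolic flow takes the form
\begin{equation}\label{eq:std}
G(z)=\tfrac12(1-z^2),\qquad h(z)=\log\frac{1+z}{1-z}.
\end{equation}
We use $w=h(z)=x+iy$, where $|y|<\pi/2$, as a coordinate. Let $\nu$ be the sum of the point masses at $\pm\pi/2$ if $X=H^p$, and let $d\nu=(\cos y)^\alpha\,dy$ on $(-\pi/2,\pi/2)$ if $X=A^p_\alpha$. If $\re g$ is bounded, then $u_t$ is invertible in $H^\infty$, so Lemma \ref{lem:basic} shows that \eqref{eq:T} defines a $C_0$-group.

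\begin{lem}\label{lem:Psi}
Consider the flow \eqref{eq:std}, with $\re g$ bounded. Suppose that $\log|v|+\beta|x|-\Psi(x,y)$ is bounded, where $\Psi$ is continuous on the closed strip and Lipschitz in $x$, uniformly in $y$. Then, for $s,t\in\RR$,
\[
\|T_t\|\asymp\sup_{x,y}e^{\Psi(x+t,y)-\Psi(x,y)},\qquad N(s)^p\asymp\int e^{-p\Psi(s,y)}\,d\nu(y).
\]
\end{lem}

\begin{proof}
Since $z=\tanh(w/2)$, we have
\[
\left|\frac{dz}{dw}\right|=\frac1{\cosh x+\cos y}\asymp e^{-|x|},\qquad 1-|z|^2=\frac{2\cos y}{\cosh x+\cos y}.
\]
Hence $|\phi_t'(z)|\asymp e^{|x|-|x+t|}$, and the first estimate follows from \eqref{eq:norm}. Also $dm\asymp e^{-p\beta|x|}\,dx\,d\nu(y)$, so
\[
N(s)^p\asymp\iint e^{-p(x-s)^2-p\Psi(x,y)}\,dx\,d\nu(y).
\]
The second estimate follows on integrating in $x$, because $|\Psi(x,y)-\Psi(s,y)|\le C|x-s|$.
\end{proof}

Thus $\|T_t\|$ is affected by every horizontal line of the strip, whereas $\sigma(A)$ depends only on an average across the strip. When $g$ is bounded this makes no difference.

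\begin{cor}\label{cor:bounded}
The spectral mapping theorem holds for every hyperbolic group with $g\in H^\infty$.
\end{cor}

\begin{proof}
We may assume \eqref{eq:std}. The derivative of $\log v$ with respect to $w$ is $g$, so we may take $\Psi$ independent of $y$ in Lemma \ref{lem:Psi}. Then $\|T_t\|\asymp\sup_sN(s)/N(s+t)$ for all real $t$. Hence $c=\omega_+$ and $b=\omega_-$.
\end{proof}

In general $\omega_-\le b\le c\le\omega_+$. The next theorem shows that there is no other restriction, even if $\re g$ is bounded.

\begin{thm}\label{thm:all}
Let $q_1\le q_2\le q_3\le q_4$ be real numbers. For the flow \eqref{eq:std} there is a function $g$ with bounded real part, analytic on $\overline\DD\setminus\{\pm1\}$, such that the corresponding $C_0$-group on $X$ satisfies
\[
\sigma(A)=\{q_2\le\re\lambda\le q_3\},\qquad \sigma(T_t)=\{e^{tq_1}\le|z|\le e^{tq_4}\}\quad(t>0).
\]
\end{thm}

\begin{proof}
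Choose real affine functions $r_\pm(y)=k_\pm-l_\pm y$ such that $r_-$ maps $[-\pi/2,\pi/2]$ onto $[q_1,q_2]$ and $r_+$ maps it onto $[q_3,q_4]$. Put
\[
\Phi_\pm(w)=(k_\pm\mp\beta)w+\tfrac i2l_\pm w^2,\qquad \Phi(w)=\frac{\Phi_+(w)}{1+e^{-w}}+\frac{\Phi_-(w)}{1+e^{w}},
\]
and let $g=\Phi'(h)$, so that $v$ is a constant multiple of $e^{\Phi(h)}$.

On the half-strip $\pm x\ge0$, the function $\Phi-\Phi_\pm$ and its derivative are bounded, and $\re\Phi_\pm=(r_\pm(y)\mp\beta)x$. Hence $\re g$ is bounded, and Lemma \ref{lem:Psi} applies with
\[
\Psi(x,y)=r_\pm(y)\,x\qquad(\pm x\ge0).
\]
It gives $\|T_t\|\asymp e^{q_4t}$ and $\|T_{-t}\|\asymp e^{-q_1t}$ for $t\ge0$. So $\sigma(T_t)$ is as stated, by Proposition \ref{prop:disc}.

In the integral for $N(s)$, the dominant contribution comes from the minimum of $r_+$ when $s\ge0$, and from the maximum of $r_-$ when $s\le0$. More precisely,
\[
N(s)\asymp
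\begin{cases}
e^{-q_3s}(1+s)^{-j_+}&(s\ge0),\\
e^{-q_2s}(1+|s|)^{-j_-}&(s\le0),
\end{cases}
\]
where $j_\pm=(1+\alpha)/p$ if $X=A^p_\alpha$ and $l_\pm\ne0$, and $j_\pm=0$ otherwise. Therefore $b=q_2$ and $c=q_3$, and Theorem \ref{thm:group} completes the proof.
\end{proof}

\subsection{Examples}

The first example shows that the weak spectral mapping theorem can fail without any weight, for a very regular semiflow.

\begin{ex}
On the right half-plane consider
\[
\psi_t(\zeta)=\sqrt{1+e^{2t}\zeta(\zeta+2)}-1,
\]
the semiflow generated by $\zeta+\zeta/(\zeta+1)$. Every boundary point other than $0$ and $\infty$ moves into the interior. The maps $\psi_t$ are analytic at these two fixed points, with multipliers $e^{2t}$ and $e^{-t}$ respectively.

Transfer this semiflow to $\DD$, and take $g=0$ and $X=A^p_0$. Then $\gamma_0=2/p$, $\gamma_1=-4/p$ and $\gamma_2=-\infty$. So $\sigma(A)$ is the strip $-4/p\le\re\lambda\le2/p$, whereas $\sigma(T_t)$ is the whole disc $|z|\le e^{2t/p}$.
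\end{ex}

In the second example the spectrum gives the wrong answer about stability.

\begin{ex}
Take $X=H^2$, the flow \eqref{eq:std}, and $g(z)=-\frac{2i}\pi\log(1-z)$. Since $1-z=2/(1+e^w)$, we have $\log|v|=-\frac2\pi xy+O(1)$ for $x\ge0$, and $\log|v|=O(1)$ for $x\le0$. Thus Lemma \ref{lem:Psi} applies with
\[
\Psi=\left(\tfrac12-\tfrac2\pi y\right)x\quad(x\ge0),\qquad\Psi=-\tfrac12x\quad(x\le0).
\]
We find that $N(s)\asymp e^{s/2}$, so $\sigma(A)$ is the line $\re\lambda=-1/2$. However, $\|T_t\|\asymp e^{3t/2}$ for $t\ge0$.
\end{ex}

\section{Parabolic semiflows with complex times}\label{sec:4}

By Theorem \ref{thm:group}, the generator of a hyperbolic group never has empty spectrum. Parabolic semiflows behave differently. The following result may be compared with the classical example of fractional integration of imaginary order \cite[Sec.~23.16]{HP}.

\begin{thm}\label{thm:empty}
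Let $G$ generate a semiflow without fixed points in $\DD$, and suppose that $e^{i\theta}G$ also generates a semiflow for some $\theta\in(0,\pi)$. Then for each $\omega\in\RR$ there is a function $g$ with bounded real part such that the $C_0$-semigroup \eqref{eq:T} on $X$ satisfies
\[
\sigma(A)=\emptyset\qquad\text{and}\qquad\omega_+=\omega .
\]
\end{thm}

\begin{proof}
Let $(\psi_r)_{r\ge0}$ be the semiflow generated by $e^{i\theta}G$. Then $h\circ\psi_r=h+re^{i\theta}$. If $w_1\notin h(\DD)$, it follows that the whole sector $\{w_1-t-re^{i\theta}:t,r\ge0\}$ misses $h(\DD)$. Choose $w_0$ in this sector at distance at least $1$ from $h(\DD)$, and put
\[
g=i\log(h-w_0).
\]
The principal branch of the logarithm is defined here, because the ray $w_0-[0,\infty)$ lies in the sector.

We have $|\re g|\le\pi$. So $(T_t)$ is a $C_0$-semigroup by Lemma \ref{lem:basic}, and $|(T_t1)(0)|\ge e^{-\pi t}$. In particular $\omega_+$ is finite.

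Next,
\[
\re(e^{i\theta}g)\le\pi-\sin\theta\,\log|h-w_0|\le\pi .
\]
Hence the semiflow $(\psi_r)$ and the function $e^{i\theta}g$ define a second $C_0$-semigroup $(S_r)$ on $X$. By Lemma \ref{lem:basic}(ii), its generator is exactly $e^{i\theta}A$. For any $\zeta\in\CC$,
\[
\int_0^r\log|\zeta+\tau e^{i\theta}|\,d\tau\ge\int_{-r/2}^{r/2}\log|\tau|\,d\tau=r\log\frac r{2e},
\]
so the weight of $S_r$ has modulus at most $\exp(Cr-\sin\theta\cdot r\log r)$. The unweighted semigroup of $(\psi_r)$ is exponentially bounded. Therefore $(S_r)$ has growth bound $-\infty$, and $\sigma(e^{i\theta}A)$ is empty.

Thus $\sigma(A)=\emptyset$. Adding a real constant to $g$ gives $\omega_+$ the required value.
\end{proof}

Avicou, Chalendar and Partington \cite[Sec.~2.3]{ACP} proved that a semigroup of composition operators on $H^2$ is analytic if and only if, for some $\theta\in(0,\pi/2)$, the rotated generators $f\mapsto e^{\pm i\theta}Gf'$ also generate semigroups of composition operators. This gives a large class of examples.

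\begin{cor}
The conclusion of Theorem \ref{thm:empty} holds for every semiflow without fixed points in $\DD$ whose composition semigroup on $H^2$ is analytic.
\end{cor}

\begin{ex}
The function $G(z)=(1-z)^2/(2i)$ generates a group of parabolic automorphisms, with $h(z)=2iz/(1-z)$. We may take $\theta=\pi/2$ and $w_0=-2i$ in the proof of Theorem \ref{thm:empty}, and then $g$ differs from $-i\log(1-z)$ by a constant. So the operator
\[
Af=\frac{(1-z)^2}{2i}\,f'-i\log(1-z)\,f
\]
generates a $C_0$-group on each of the spaces $H^p$ and $A^p_\alpha$, and its spectrum is empty.
\end{ex}

\end{document}
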